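\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Waring's problem for integral quadratic forms and the order $n^2/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E12, 11E25; Secondary 11H06, 05C48}
\keywords{Waring's problem, Sums of squares, Ramanujan graphs}

\begin{abstract}
Let $g_\z(n)$ be the least number of squares that suffices for every sum of squares of integral linear forms in $n$ variables. We prove that $g_\z(n)\gg n^2/\log n$, using forms whose Gram matrices have entries at most $n$. We also prove that $n^2/(\log n)^{1-o(1)}$ squares always suffice when the entries are at most $n\exp((\log n)^{o(1)})$. For forms of this size the answer to the problem is therefore $n^2/(\log n)^{1+o(1)}$, which is of smaller order than the number of coefficients.
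\end{abstract}

\maketitle

\section{Introduction}

In 1930 Mordell \cite{Mordell} asked what becomes of Lagrange's Four-Square Theorem when integers are replaced by integral quadratic forms. Not every positive form is a sum of squares of integral linear forms. For one that is, the least number of squares needed is its \emph{length}, and $g_\z(n)$ denotes the largest length of a form in $n$ variables. Mordell and Ko \cite{Ko} found that $g_\z(n)=n+3$ for $n\le5$, and Kim and Oh \cite{KO97} that $g_\z(6)=10$.

The main question is how fast $g_\z(n)$ grows. Icaza \cite{Icaza} gave an explicit upper bound, and Kim and Oh \cite{KO05} an exponential one. Beli, Chan, Icaza and Liu \cite{BCIL} proved that $g_\z(n)\le e^{O(\sqrt n)}$, and this was carried over to number fields in \cite{CI, KY}. The published lower bounds that we know of are linear in $n$; see \cite{KO96, KO05}.

Let $g_\z(n,H)$ be the largest length of a sum of squares in $n$ variables whose diagonal coefficients are at most $H$. As in \cite{BCIL}, semidefinite forms are allowed. Our results are the following.

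\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that for all $n\ge2$,
$$g_\z(n)\ge g_\z(n,n)\ge c\,\frac{n^2}{\log n}.$$
\end{thm}

\begin{thm}\label{upper}
If $n$ is sufficiently large and $\log\log n\le\lambda\le(\log n)^{1/11}$, then
$$g_\z(n,ne^\lambda)\le\lambda^{11}\frac{n^2}{\log n}.$$
\end{thm}

\begin{cor}
If $n\le H\le n\exp((\log n)^{o(1)})$, then $g_\z(n,H)=n^2/(\log n)^{1+o(1)}$.
\end{cor}

The restriction on $H$ is essential to our proof of Theorem \ref{upper}. We prove no upper bound for forms with arbitrary coefficients, and we do not know whether $g_\z(n)=o(n^2)$.

Theorem \ref{lower} is proved by counting. We take linear forms given by random closed walks in a Ramanujan graph. Every other representation of the sum of their squares consists of flows in the graph. An exponential sum estimate shows that representations by few flows are too scarce to account for all these forms.

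For Theorem \ref{upper} we replace groups of squares $v_1^2+\dots+v_l^2$ by single squares $(\pm v_1\pm\dots\pm v_l)^2$, and arrange that the cross terms cancel exactly. The factor $\log n$ is the information carried by the choice of a group for each square, much as in Lupanov's method in circuit complexity \cite{Lupanov}. The idea of holding back a diagonal form to absorb a final error is that of \cite[Lemma 5.1]{BCIL}. Our sampling arguments are modelled on \cite{AR, KPS}. Section \ref{dense} adapts the comparison of iterated sumsets with difference sets (cf.\ \cite{Ruzsa}), and Section \ref{mean} is in the spirit of the successive encoding in \cite{VST}.

Throughout, $n$ is large, and ``almost surely'' means with probability $1-o(1)$. We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|$ for operator norms. We use the Chernoff, Hoeffding and Bernstein inequalities, the last also for vectors and matrices, and Gaussian concentration \cite{BLM, Tropp}. In particular, if $S$ is a sum of independent positive semidefinite matrices of size $n^{O(1)}$ and norm at most $b$, then with probability at least $1-n^{-10}$,
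\begin{equation}\label{chernoff}
\tfrac12\E S-O(b\log n)I\preceq S\preceq2\,\E S+O(b\log n)I.
\end{equation}

The paper is arranged as follows. Sections \ref{cycles} and \ref{sums} prepare the lower bound. Sections \ref{generate}--\ref{mean} prepare the upper bound and have their own notation. Both theorems are proved in Section \ref{main}.

\section{Cycles in Ramanujan graphs}\label{cycles}

Put $\varepsilon=1/100$ and fix a sufficiently large prime $p\equiv1\bmod4$. Let $q\to\infty$ through the primes $q\equiv1\bmod4$ with $(\frac pq)=-1$. The graph $X^{p,q}$ of Lubotzky, Phillips and Sarnak \cite{LPS} is connected, bipartite and regular of degree $d=p+1$. It has $N=q(q^2-1)$ vertices and girth at least $\log_p(q^4/4)$. Its eigenvalues other than $\pm d$ are at most $2\sqrt p$ in absolute value.

The non-backtracking walks of length $t$ from a given vertex correspond injectively to primitive integral quaternions $\alpha$ of norm $p^t$. An initial segment corresponds to a left divisor. The walk is closed exactly when $\alpha=a+q\xi$ with $a\in\z$ and $\xi$ a pure integral quaternion.

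Let $n=dN/2$ be the number of edges, and put $k=2\lceil250\log n\rceil$. After orienting the edges we identify a walk with the signed sum of its edges in $\z^n$. A \emph{flow} is a vector in $\z^n$ with zero net outflow at every vertex.

\begin{lem}\label{count}
If $0\le s\le t/3$, then at most $p^{t-2s/3}e^{o(t)}/N$ closed non-backtracking walks of length $t$ begin with a given walk of length $s$.
\end{lem}
\begin{proof}
We may assume that $t$ is even and $p^t\ge q^4/4$. Since $a^2\equiv p^t\bmod q^2$, there are $O(p^{t/2}/q^2)$ choices of $a$. Fix one. Then $\xi$ lies on a sphere of radius at most $p^{t/2}/q$.

The given segment defines a right ideal of index $p^{2s}$. Its generator is primitive, so its real parts fill $\z$, and its pure quaternions form a sublattice of index $p^{2s}$ in $\z^3$. All the $\xi$ lie in one coset of this sublattice. Its dual has a nonzero vector of length $O(p^{-2s/3})$. Since $p^{t/2-2s/3}\gg q$, the $\xi$ lie on $O(p^{t/2-2s/3}/q)$ planes. By the divisor bound for binary quadratic forms, a plane contains $e^{o(t)}$ integral points of the sphere.
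\end{proof}

A \emph{trail} is a walk without repeated edges. Let $\cP_t$ be the set of closed trails of length $t$ if $1\le t<k$, and the set of all trails of length $t$ if $k\le t<2k$. The members of these sets are called \emph{pieces}. Each $\cP_t$ is closed under reversal. By Lemma \ref{count} and the choice of $k$,
\begin{equation}\label{Pt}
|\cP_t|\le(pe^\varepsilon)^t.
\end{equation}
A flow $w$ is a sum of cycles of total length $\sum|w_i|\le|w|^2$. After cutting up the long cycles, it is a sum of pieces of the same total length. Put $\delta=d^{-2}$.

\begin{lem}\label{zerosum}
Let $j=\lfloor\delta n/2t\rfloor$. At most $(pe^{-2})^{2jt}$ tuples in $\cP_t^{2j}$ have sum zero.
\end{lem}
\begin{proof}
Let $F$ be a set of at most $\delta n$ edges. Call a walk \emph{confined} to $F$ if at least nine tenths of its steps are in $F$. We first show that at most $(pe^{-100})^t$ members of $\cP_t$ are confined to $F$.

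The set $F$ meets at most $N/d$ vertices, so the adjacency matrix restricted to these vertices has norm at most $3\sqrt p$. Hence at most
$$2^sN(3\sqrt p)^{0.9s}d^{0.1s}\le7^sNp^{0.55s}$$
walks of length $s$ are confined to $F$. As $p$ is large, this settles the case $t\ge k$. If $t<k$, some rotation of a confined closed trail begins with a confined walk of length $s=\lfloor t/3\rfloor$. By Lemma \ref{count} there are at most $t\,7^sp^{t-s/10}e^{o(t)}$ such trails, which again suffices.

Now suppose that $y_1+\dots+y_{2j}=0$. Every edge of $y_i$ also lies on another $y_{i'}$; fix one such $i'$ for each. Mark each index independently with probability $1/20$. For a marked $i$, with probability at least $1/2$ at most a tenth of the edges of $y_i$ have $i'$ marked. So there is a set $I$ of at least $2j/40$ indices such that each $y_i$ with $i\in I$ is confined to the union of the $y_{i'}$ with $i'\notin I$. Choose $I$, then the pieces outside $I$, then the rest. This gives at most $2^{2j}(pe^{\varepsilon-100/40})^{2jt}$ tuples.
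\end{proof}

\begin{lem}\label{walks}
Let $c,c_1,\dots,c_D$ be the flows of independent uniformly random closed walks of length $k$, where $Dk\le n/p^2$.
\begin{enumerate}
\item $\E|c|^2\le(1+O(1/p))k$, $\ \E|c|^4=O(k^2)$, and $\|\E\,cc^T\|\le4k/n$.
\item The entropy of $c_1+\dots+c_D$ is at least $Dk(\log p-\varepsilon)$.
\end{enumerate}
\end{lem}
\begin{proof}
The transition matrix $P$ of the simple random walk satisfies
\begin{equation}\label{mix}
P^l(x,y)\le2/N+(2\sqrt p/d)^l,
\end{equation}
and there are at least $2d^k$ closed walks. So the law of any $k/2+1$ cyclically consecutive steps is at most twice that of the stationary simple random walk.

(1) Let $n_i$ be the number of steps that use the edge of step $i$. By \eqref{mix} and the Markov property, $\E n_i=1+O(1/p)$ and $\E n_i^2=O(1)$. The first two claims follow, since $|c|^2\le\sum n_i$.

For the third, view $x\in\R^n$ as an antisymmetric function on directed edges, and let $\phi(v)$ be its average over the edges leaving $v$. Along the stationary walk, its correlation at lag $l\ge1$ is $-\langle\phi,P^{l-1}\phi\rangle$. Since $\sum_{0<l<s}(s-l)z^{l-1}\ge0$ on $[-1,1]$, the sum of $x$ over $s$ steps has mean square at most $s|x|^2/n$. Apply this to the two halves of the closed walk.

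(2) The $D$ walks have entropy at least $Dk\log d$. Given their sum, reveal their starting points and then their steps in order. Suppose that the current vertex is visited only once in all, and that the walk does not turn back there. Then the sum has a unique outgoing edge at this vertex, and it is the next step. By \eqref{mix} the supposition fails with probability $O(1/p+Dk/N)=O(1/p)$. By Fano's inequality, the entropy of the walks given their sum is at most $D\log N+O(Dk(\log p)/p)\le\varepsilon Dk$.
\end{proof}

\section{Exponential sums over flows}\label{sums}

For $h\in\R^n$ put $S_t(h)=\sum_{y\in\cP_t}e^{i\langle h,y\rangle}$. Call $h$ \emph{bad} if $|S_t(h)|>(p/e)^t$ for some $t$. Let $\Pi_U$ denote the orthogonal projection onto a subspace $U$.

\begin{lem}\label{bad}
There are $\sigma\ge1$ and $\eta>0$, depending only on $p$, with the following property. If $\dim U\le\eta n$, and $h$ is Gaussian with any mean and with covariance at least $\sigma^2\Pi_{U^\perp}$, then $h$ is bad with probability at most $e^{-\delta n/2}$.
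\end{lem}
\begin{proof}
By conditioning we may assume that $h=h_0+\sigma\Pi_{U^\perp}g$ with $g$ standard Gaussian. Put $h'=h+\frac12\Pi_Ug$. Then $S_t(h)$ is the conditional expectation, given $h$, of
$$\sum_{y\in\cP_t}e^{|\Pi_Uy|^2/8}e^{i\langle h',y\rangle}.$$
The density of $h'$ is at most $(2\sigma)^{\dim U}$ times that of $h_0+\sigma g$. Take $\sigma$ large and then $\eta$ small. The law of $h'$ modulo $2\pi$ is then at most $e^{\delta n/10}$ times Haar measure. Jensen's inequality and Lemma \ref{zerosum} give
$$\E|S_t(h)|^{2j}\le e^{\delta n/10}(pe^{1/8-2})^{2jt}.$$
Since $2jt\ge\delta n-4k$, the lemma follows from Markov's inequality and summation over $t$.
\end{proof}

Decrease $\eta$ so that $\eta\le\delta/4$ and at most $e^{\delta n/4}$ vectors are sums of pieces of total length at most $\eta n$. Call these vectors \emph{short}.

A \emph{shape} is a sequence $\mathbf t=(t_1,\dots,t_l)$ of lengths of pieces, and its \emph{size} is $\sum t_i$. For a symmetric matrix $\Theta$ let
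$$F_{\mathbf t}(\Theta)=\sum_{y_1\in\cP_{t_1},\dots,y_l\in\cP_{t_l}}e^{iw^T\Theta w},\qquad w=y_1+\dots+y_l.$$

\begin{prop}\label{weyl}
Let $\theta>0$, and let $\Theta/\theta$ be a standard Gaussian vector in the space of symmetric matrices. Put $K_0=8k+2\sigma^4/\theta^2$. With probability at least $1-e^{-\eta\delta n^2/4}$, every shape $\mathbf t$ of size $K\in[K_0,\eta n]$ satisfies
$$|F_{\mathbf t}(\Theta)|\le(pe^{\varepsilon-1/10})^K.$$
\end{prop}
\begin{proof}
Given $\Theta\Pi_U$, the vector $2\Theta x$ is Gaussian with covariance at least $\theta^2\dist(x,U)^2\Pi_{U^\perp}$. Let $J=\lceil\eta n\rceil$. Consider short vectors $x_1,\dots,x_J$, each at distance at least $\sigma/\theta$ from the span of its predecessors. By Lemma \ref{bad}, all the $2\Theta x_i$ are bad with probability at most $e^{-J\delta n/2}$. There are at most $e^{J\delta n/4}$ such sequences. So with the stated probability there is a subspace $U$ with $\dim U\le\eta n$ such that every short $x$ with $2\Theta x$ bad lies within $\sigma/\theta$ of $U$.

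Split $\mathbf t$ into shapes $\mathbf t_1,\mathbf t_2$ of sizes $K_1\in[K/4,K/2]$ and $K_2$. By Cauchy--Schwarz and \eqref{Pt},
$$|F_{\mathbf t}(\Theta)|^2\le(pe^\varepsilon)^{K_2}\sum_{x,x'}\ \prod_{t\in\mathbf t_2}|S_t(2\Theta(x-x'))|,$$
where $x,x'$ run, with multiplicity, over the sums of pieces of shape $\mathbf t_1$. Lemma \ref{bad} with $h=\sigma\Pi_{U^\perp}g$ gives
$$\sum_{x,x'}e^{-\sigma^2\dist(x-x',U)^2/2}=\E\prod_{t\in\mathbf t_1}|S_t(h)|^2\le2(p/e)^{2K_1}.$$
So $2\Theta(x-x')$ is bad for at most $2e^{K/4}(p/e)^{2K_1}$ pairs. For the other pairs the product over $\mathbf t_2$ is at most $(p/e)^{K_2}$. Therefore $|F_{\mathbf t}(\Theta)|^2\le3e^{-K/4}(pe^\varepsilon)^{2K}$.
\end{proof}

\section{Efficient generating sets}\label{generate}

We turn to the upper bound. Put $\ell=\log n$, let $\lambda$ be as in Theorem \ref{upper}, and put $m=\lfloor\lambda^{11}n^2/\ell\rfloor$. Fix $m$ nonzero vectors in $\z^n$ whose $i$-th coordinates have sum of squares at most $ne^\lambda$ for each $i$.

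We write $A\lesssim B$ if $A\le\ell^cB$ for an absolute constant $c$. Put
$$\tau=\lceil\ell^{c_0}\rceil,\qquad L=\tau^3,\qquad h=n^2/\tau^4.$$
None of the exponents hidden in $\lesssim$ will depend on the constant $c_0$, which is taken large compared with all of them.

For a Euclidean lattice $M$, let $\det M$ be its covolume. Quotients carry the quotient norm. Let $\mu(M)$ be the maximum of $(\det M')^{1/\rk M'}$ over the nonzero torsion-free quotients $M'$ of $M$. The following are immediate from this definition.
\begin{itemize}
\item For an extension, or a sum of sublattices, $\mu$ is at most its largest value on the constituents.
\item Saturation does not increase $\mu$.
\item A surjection of norm $b$ multiplies $\mu$ by at most $b$.
\end{itemize}

Call $M$ \emph{$s$-smooth} if $\sum_{y\in M^*}e^{-\pi s^2|y|^2}\le3/2$. The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, applied to $M^*$, says that $M$ is $s$-smooth for $s=10(\log\rk M+2)\mu(M)$.

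Let $\gamma_{M,s}$ be the probability measure on $M$ proportional to $e^{-\pi|x|^2/s^2}$. We recall some standard consequences of Poisson summation (see \cite{Ban}).
\begin{itemize}
\item[(G1)] The Fourier transform of $\gamma_{M,s}$ at $\xi$ is at least $e^{-\pi s^2|\xi|^2}$. The mean of $e^{2\pi\langle\xi,x\rangle}$ is at most $e^{\pi s^2|\xi|^2}$.
\item[(G2)] If $M$ is $s$-smooth, the sum of $e^{-\pi|x|^2/s^2}$ over any coset of $M$ in $\R M$ is between $\frac12$ and $\frac32$ times $s^{\rk M}/\det M$. The second bound in (G1) then holds on cosets up to a factor $3$. The covering radius of $M$ is at most $s\sqrt{\rk M}$.
\item[(G3)] If $M_0\subset M$ is primitive and $s$-smooth, the image of $\gamma_{M,s}$ in $M/M_0$ is within a factor $3$ of $\gamma_{M/M_0,s}$. It is at most $3\det(M/M_0)$ times the corresponding continuous Gaussian density.
\end{itemize}

We first discard some of the vectors, and forget the long linear relations among the others.

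\begin{prop}\label{lift}
There are a subfamily $V$ of at least $m/2$ of the vectors, a Euclidean lattice $\Lambda$ with a homomorphism to $\z^n$, and lifts of the members of $V$ to $\Lambda$, for which the following holds. There are lists $U_0,\dots,U_R$ of members of $V$, with $R\le n$ and $n\le|U_i|\lesssim n$, such that the concatenation $\Omega$ of $U_1,\dots,U_R$ satisfies:
\begin{enumerate}
\item[(a)] $L|\Omega|=(1+o(1))|V|$, $\ \E_{v\in\Omega}\,vv^T=I/n$, and $|v|^2\ll\lambda$ for $v\in V$. Moreover $\rk\Lambda\ll n\lambda$ and $\det\Lambda\ge e^{-O(n\lambda^2)}$.
\item[(b)] Each map $\z^{U_i}\to\Lambda$ is onto. Its kernel has $\mu\lesssim1$, and its nonzero singular values and their inverses are $\lesssim1$.
\item[(c)] $\|\sum_Vvv^T-L\sum_\Omega vv^T\|\lesssim L\sqrt n$.
\item[(d)] $\Omega$ contains $\asymp|\Omega|/(n\lambda^3)$ disjoint sublists $B$ of length $\lesssim n$, called blocks. For each, $\z^B\to\Lambda$ factors through a lattice $\Lambda_B=\z^B/\cK_B$ with $\mu(\cK_B)\le5$. All but $n2^{-\lambda^2/2}$ members of $U_0$ have a preimage of length at most $2$ in $\Lambda_B$.
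\end{enumerate}
\end{prop}
\begin{proof}
For a list $U$ of vectors let $\cK(U)\subset\z^U$ be its lattice of relations, and $\cK^\circ(U)$ the largest sublattice of $\cK(U)$ with $\mu\le5$. Say that $U$ \emph{spans} $v$ if $v=\sum c_uu$ for some $c\in\z^U$ within distance $2$ of $\R\cK^\circ(U)$. This property persists when $U$ is enlarged. Put
$$\Phi(U)=\min_{\cK'\subset\cK(U)}\big(\log\det\cK'+|U|-\rk\cK'\big)\ge0.$$

Let $\cK'$ attain the minimum for the list $U+v$, and put $\cK''=\cK'\cap\z^U$. If $\cK'=\cK''$, the value of $\cK'$ for $U+v$ exceeds that of $\cK''$ for $U$ by $1$. Otherwise $\cK'=\cK''+\z(ae_v-c)$ with $a\ge1$, and the excess is $\frac12\log(a^2+\dist(c,\R\cK'')^2)$. So $\Phi$ is monotone. If $\Phi(U+v)\le\Phi(U)+\frac12$, we are in the second case, with $a=1$ and the distance at most $2$. Also $\cK''$ is then within $\frac12$ of optimal, which forces $\mu(\cK'')\le e^{3/2}<5$. Hence $U$ spans $v$.

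Put $\rho=16n\lambda/m$. A \emph{sample} from a family keeps each member independently with probability $\rho$. Let $f(V)$ be the mean of $\Phi$ on samples from $V$. The covolume of $\cK(U)$ equals that of its orthogonal lattice. So Hadamard's and Jensen's inequalities give
$$f(V)\le n+\tfrac n2\log(1+\rho ne^\lambda)\le2n\lambda.$$
Choose $V$ to minimize $f(V)-\rho|V|/4$. Comparison with the whole family gives $|V|\ge m/2$. Comparison with $V\setminus\{v\}$ shows that adding $v$ to a sample from that family increases $\Phi$ by at most $\frac14$ on average. Hence a sample from $V$ spans any given $v\in V$ with probability at least $\frac12$.

Let $b=\lceil20\ell\rceil$ and $R=\lfloor1/(2b\rho L)\rfloor$. Let each $U_i$ be the concatenation of $2b$ samples, all independent. Almost surely every sample has size $(1+o(1))\rho|V|$, and the first half $U_i'$ of each $U_i$ spans all of $V$. Let $\cK\subset\z^V$ be the saturation of the sum of the images of all $\cK^\circ(U_i+v)$ with $v\in V$. Put $\Lambda=\z^V/\cK$, with the inner product for which $\E_\Omega\,vv^T=I/n$.

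(b) Fix $i$ and put $\Lambda'=\z^{U_i'}/\cK^\circ(U_i')$. Lift each $v\in V$ to some $\tilde v\in\Lambda'$ of length at most $2$, depending only on $U_i'$ and chosen in the obvious way for $v\in U_i'$. This defines a surjection $\pi:\z^V\to\Lambda'$ with kernel in $\cK$, so $\Lambda=\Lambda'/\pi\cK$. The kernel of $\z^{U_i}\to\Lambda'$ has $\mu\le5$. We have $\sum_{U_i'}\tilde u\tilde u^T=I$, and the other samples are independent of $U_i'$. So \eqref{chernoff} gives, for all $j$,
\begin{equation}\label{dominate}
b\rho\sum_V\tilde v\tilde v^T\preceq O(\ell)\sum_{U_i}\tilde u\tilde u^T,\qquad\sum_{U_j}\tilde u\tilde u^T\preceq O(\ell)\sum_{U_i}\tilde u\tilde u^T.
\end{equation}
Give $\Lambda'$ the quotient norm from $\z^{U_i}$. Then every map $\z^{U_j+v}\to\Lambda'$ has norm $\lesssim1$, so $\mu(\pi\cK)\lesssim1$. This proves the claim about the kernel. The claim about singular values follows from the second inequality in \eqref{dominate}, which descends to $\Lambda$ for all $i$ and $j$.

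(c) Condition on $U_0$ and apply the matrix Bernstein inequality in the lattice $\Lambda'$ for $i=0$. By \eqref{dominate}, the difference has mean $O(L\ell)$ and variance $O(L^2R\ell)$. Then project to $\Lambda$.

(a) Almost surely each $v$ is spanned by at least a quarter of the $2bR$ samples $S$ in $\Omega$. Each of these gives $vv^T\preceq4\sum_Suu^T$ in $\Lambda$. Averaging gives $|v|^2\ll\lambda$, and hence $\rk\Lambda=n\,\E|v|^2\ll n\lambda$.

As for a single sample, $\Phi(U_0)\ll n\lambda$ with probability at least $0.9$. The kernel of $\z^{U_0}\to\Lambda$ has $\mu\lesssim1$. It contains the lattice attaining $\Phi(U_0)$, whose corank and logarithmic covolume are at most $\Phi(U_0)$. So the kernel has covolume $e^{O(n\lambda^2)}$, and (b) gives the bound on $\det\Lambda$.

(d) Group the samples within each $U_i$, $i\ge1$, into lists $B$ of $\lceil\lambda^2\rceil$ samples, and put $\cK_B=\cK^\circ(B)$. Such a list fails to span a given vector with probability at most $2^{-\lambda^2}$. By Markov's inequality, almost surely at least half of these lists qualify.
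\end{proof}

Let $\Gamma=\operatorname{Sym}^2\Lambda$ be the lattice generated by the products $uv$ with $u,v\in\Lambda$. We identify $uv$ with the matrix $\frac12(uv^T+vu^T)$. Then $\rk\Gamma\ll n^2\lambda^2$, $\ \det\Gamma\ge e^{-O(n^2\lambda^3)}$, and $\mu(\Lambda),\mu(\Gamma)\lesssim1$. The kernel of $\Lambda\otimes\Lambda\to\Gamma$ is generated by the short vectors $u\otimes v-v\otimes u$ with $u,v\in\Omega$. It follows that the maps $\z^{U_i\times U_j}\to\Gamma$ and $\z^{U_i}\otimes\Lambda\to\Gamma$ also have the properties in (b).

Characters take values in $\R/\z$, and $\|\cdot\|_{\mathbb T}$ is the distance to $0$ there. Let $\pi:\z^U\to M$ be onto and let $\alpha$ be a character of $M$. Lift the values $\alpha(\pi e_u)$ to $[-\frac12,\frac12]$ and decompose the resulting vector orthogonally. This gives
\begin{equation}\label{split}
\alpha=\kappa+\langle\xi,\cdot\rangle,\qquad\kappa\in(\ker\pi)^*,\qquad|\kappa|^2+|\pi^*\xi|^2=\sum_{u\in U}\|\alpha(\pi e_u)\|_{\mathbb T}^2,
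\end{equation}
where $\kappa$ is regarded as a character of $M$.

\begin{lem}\label{graph}
There is a multigraph on $\Omega$ with $N_1$ edges, $n^2\le N_1\lesssim n^2$, with the following properties. The map $Z:\z^{N_1}\to\Gamma$ that sends each edge to the product of its ends is onto. Its kernel is $s$-smooth for some $s\lesssim1$, and the eigenvalues of $ZZ^*$ are $\asymp N_1/n^2$. The number $e(I,J)$ of edges between $I,J\subset\Omega$ satisfies
\begin{equation}\label{mixing}
e(I,J)\lesssim L|I||J|/|\Omega|+\sqrt{L|I||J|}.
\end{equation}
\end{lem}
\begin{proof}
Take $N_1=Qn^2$ independent uniform pairs, with $Q$ a large power of $\lceil\ell\rceil$. Since $\E\langle F,uv\rangle^2=|F|^2/n^2$ for symmetric $F$, the claim about $ZZ^*$ follows from \eqref{chernoff}. The matrix Bernstein inequality for the adjacency matrix gives \eqref{mixing}.

For a character $\Theta$ of $\Gamma$ put $\Psi(\Theta)=n^2\,\E_{u,v\in\Omega}\|\Theta(uv)\|_{\mathbb T}^2$. We claim that almost surely, for all $\Theta$,
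\begin{equation}\label{sparsify}
\sum_{\text{edges }uv}\|\Theta(uv)\|_{\mathbb T}^2\ge\Psi(\Theta).
\end{equation}
If $\Psi(\Theta)\le x$, then \eqref{split} for a suitable $U_i\times U_j$ gives $\Theta=\kappa+\langle\xi,\cdot\rangle$ with $|\kappa|^2,|\xi|^2\lesssim x$. By smoothness there is an $x_0\gtrsim1$, independent of $Q$, with two properties. For $x\le x_0$ we have $\kappa=0$ and all $|\langle\xi,uv\rangle|<\frac12$, so \eqref{sparsify} follows from the bound on $ZZ^*$. For $x\ge x_0$ the logarithm of the number of possible $\kappa$ is $\lesssim x$.

Suppose now that $x\ge x_0$ and $x/2<\Psi(\Theta)\le x$. There is a dyadic $\eta\in[n^{-2},1]$ such that a proportion $\gg x/(\eta^2n^2\ell)$ of all pairs have $\|\Theta(uv)\|_{\mathbb T}\ge\eta$. As long as some pair has $|\langle\xi,uv\rangle|>\eta/4$, subtract $\pm(\eta/\ell)uv$ from $\xi$ so as to decrease $|\xi|^2$ by $\gg\eta^2/\ell$. This stops after $\lesssim x/\eta^2$ steps. So $\Theta$ is within $\eta/4$, on all pairs, of a member of a fixed set of characters whose logarithmic size is $\lesssim x/\eta^2$. That member is at least $3\eta/4$ on the pairs in question. By Chernoff's inequality, such a member is at least $3\eta/4$ on $\gg Qx/(\eta^2\ell)$ edges, except with probability $\exp(-cQx/(\eta^2\ell))$. A union bound over these sets, for dyadic $x$ and $\eta$, proves \eqref{sparsify} when $Q$ is large.

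By \eqref{sparsify} no nonzero character vanishes on the edges, so $Z$ is onto. A vector $y\in(\ker Z)^*$ with $|y|^2\le x$ defines a character $\Theta$ with $\Psi(\Theta)\le x$. With $\kappa$ and $\xi$ as above, $y-Z^*\xi$ has squared length $\lesssim x$ and lies in a coset of $\z^{N_1}$ determined by $\kappa$. It determines $y$ by projection. Thus $y=0$ unless $x\gtrsim1$, and the logarithm of the number of such $y$ is $\lesssim x$. Hence $\ker Z$ is $s$-smooth for some $s\lesssim1$.
\end{proof}

\section{Dense sets of cross terms}\label{dense}

Let $\Omega^\pm=\{\pm1\}\times\Omega$, with the uniform probability measure. For a list $W=(w_1,\dots,w_l)$ in $\Omega^\pm$ put $\Pi(W)=\sum_{i<j}w_iw_j\in\Gamma$. Thus
\begin{equation}\label{merge}
(w_1+\dots+w_l)^2=w_1^2+\dots+w_l^2+2\Pi(W).
\end{equation}
Let $\cS(a)$ be the set of sums $\sum\Pi(W)$ over collections of lists in which each member of $\Omega$ occurs at most $a$ times in all. Clearly $\cS(a)+\cS(a')\subset\cS(a+a')$. Put
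$$a_0=\frac{n^2}{\ell|\Omega|}\asymp\frac L{\lambda^{11}}.$$
For a finite set $\cT\subset\Gamma$, let $\delta_r(\cT)$ be the maximum of $|\cT\cap\mathcal B|\det\Gamma/\operatorname{vol}\mathcal B$ over the balls $\mathcal B$ of radius $r$.

\begin{lem}\label{root}
Let $\tau^{22}\le K\le e^{\lambda^3}$, $\ r=\tau^5n\sqrt K$ and $r'=\tau^{-6}n\sqrt K$. There is a set $\mathcal M\subset\cS(4\lambda^8a_0)$ of matrices of operator norm $\lesssim\sqrt{Kn}$ such that, for every finite $\cT_0\subset\Gamma$,
$$\delta_{r'}(\cT_0+\mathcal M)^2\ge e^{-h}\delta_r(\cT_0).$$
\end{lem}
\begin{proof}
Put $J=\lceil\lambda^8a_0\rceil$ and $M=\lceil J|\Omega|/K\rceil$. Take independent Poisson processes $P_1,\dots,P_M$ of intensity $K$ on $\Omega^\pm$, with sums $p_1,\dots,p_M$. Independently, put each of $J$ copies of each $v\in\Omega$, with a random sign, into a random one of $M$ further lists $W_1,\dots,W_M$. Let their sums be $w_1,\dots,w_M$. Put
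$$X=\sum_i\big(\Pi(P_i)+\Pi(W_i)\big),\qquad Y=\sum_iw_ip_i,\qquad\text{so that}\quad X+Y=\sum_i\Pi(P_i\cup W_i).$$
Almost surely all the lists have length $O(K)$, and each member of $\Omega$ occurs at most $3J$ times. The matrix Bernstein inequality in the signs then gives $\|X\|,\|X+Y\|\lesssim\sqrt{Kn}$. Let $\mathcal M$ consist of all elements of $\cS(3J)$ that obey this bound.

For a character $\alpha$ of $\Lambda$, the average $\phi(\alpha)=\frac1M\sum_i\cos2\pi\alpha(p_i)$ has mean
$$\phi_0(\alpha)=\exp\big(-K\,\E_v(1-\cos2\pi\alpha(v))\big).$$
By Proposition \ref{lift}(b) and (G2), each $v$ is a combination of $U_0$ with coefficients at most $n$. Hoeffding's inequality on a net of $n^{O(|U_0|)}$ characters therefore shows that almost surely $|\phi-\phi_0|\le n^{-1/4}$ everywhere. Fix $P_1,\dots,P_M$ for which this holds, and for which $X,X+Y\in\mathcal M$ with probability at least $\frac12$.

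\emph{A majorant for $Y$.} Let $J'$ be $J$ times the number of blocks, so that $J'\asymp n\lambda^5/\ell$. Write $\Theta_u$ for the character $\Theta(u\,\cdot)$ of $\Lambda$. The Fourier transform of the law of $Y$ at $\Theta$ is $\prod_{u\in\Omega}\phi(\Theta_u)^J$, which is at most $\sum_B\prod_{u\in B}|\phi(\Theta_u)|^{J'}$. Moreover
$$|\phi|^{J'}\le e^{J'n^{-1/8}}\phi_0^{J'}+(2n^{-1/8})^{J'}.$$
Apply \eqref{split} to the $U_i$ on which $\|\alpha\|_{\mathbb T}^2$ has the least average, and use (G1). For a suitable $s$ with $K\lesssim s^2\le K$ we get
$$\phi_0(\alpha)^{J'}\le\sum_{i=1}^R\sum_\kappa e^{-\pi s^2|\kappa|^2}\,\widehat\gamma_{\Lambda,s}(\alpha-\kappa),$$
where $\kappa$ runs over the dual of the kernel of $\z^{U_i}\to\Lambda$. By smoothness, the right side is the transform of a nonnegative measure that is at most $2R\,\gamma_{\Lambda,s}$. By (G2),
$$\gamma_{\Lambda,s}(0)\ge e^{-O(n\lambda^4)}\ge(2n^{-1/8})^{J'}.$$
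This inequality is the source of the saving of $\log n$ in the present section. It shows that $|\phi|^{J'}$ is at most the transform of a nonnegative measure bounded by $e^{n^{0.9}}\gamma_{\Lambda,s}$.

Consequently the transform of $Y$ is at most $\widehat\omega$ for a measure $\omega$ with $0\le\omega\le e^{o(h)}\sum_B\omega_B$. Here $\omega_B$ is the law of $\sum_{u\in B}uy_u$, with independent $y_u$ of law $\gamma_{\Lambda,s}$.

\emph{The majorant is spread out.} Put $s'=s/\tau^3$. Let $\omega_B'$ be the law of $\sum_Buy_u+\sum_{U_0}uy_u'$, with further independent $y_u'$ of law $\gamma_{\Lambda,s'}$. We claim that $\omega_B\le e^{o(h)}\omega_B'$.

By (G3), the law of $\sum_Bu\otimes y_u$ in $\Lambda_B\otimes\Lambda$ is within a factor $3$ of the Gaussian with parameter $s$. The members of $U_0$ with short preimages in $\Lambda_B$ add an independent centered vector of mean square $\lesssim n^2s'^2$. By Jensen's inequality, this lowers each probability by a factor at most $9\exp(\ell^{O(1)}n^2\tau^{-6})=e^{o(h)}$. For the other members of $U_0$, all the $y_u'$ vanish with probability $e^{-o(h)}$. This proves the claim.

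Next, $\omega_B'$ is the image of the Gaussian with parameter $s'$ on $(\tau^{-3}\Lambda)^B\oplus\Lambda^{U_0}$. The map $\Lambda^{U_0}\to\Gamma$ has the properties in Proposition \ref{lift}(b). Modulo its kernel, the whole kernel is generated by vectors of length $\lesssim1$. So (G3) gives $\omega_B'\le3\det\Gamma\cdot\varphi$, where $\varphi$ is a Gaussian density with all variances $\gtrsim s'^2$. By Jensen's inequality, $\varphi(x)$ is at most $\exp(\ell^{O(1)}r'^2/s'^2)=e^{o(h)}$ times the average of $\varphi$ over the ball of radius $r'$ about $x$. Hence, for all finite $\cT$ and all $x$,
\begin{equation}\label{spread}
\omega(\cT-x)\le e^{o(h)}\delta_{r'}(\cT).
\end{equation}

\emph{Conclusion.} Let $\cT_1$ be the part of $\cT_0$ in a ball attaining $\delta_r(\cT_0)$, and put $\cT=\cT_1+\mathcal M$. With probability at least $\frac12$, both $\cT_1+X$ and $\cT_1+X+Y$ lie in $\cT$. By Parseval's identity and \eqref{spread},
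$$\tfrac12|\cT_1|\le\E\,|\cT\cap(\cT-Y)|\le\sum_{x\in\cT}\omega(\cT-x)\le e^{o(h)}|\cT|\,\delta_{r'}(\cT).$$
The $r'$-neighborhood of $\cT$ lies in a ball $\mathcal B$ of radius $r(1+\ell^{O(1)}\tau^{-5})$. Its volume is $e^{o(h)}$ times that of a ball of radius $r$. Since $|\cT|\le\delta_{r'}(\cT)\operatorname{vol}\mathcal B/\det\Gamma$, the lemma follows.
\end{proof}

Write $\gamma$ for $\gamma_{\z^{N_1},\tau}$.

\begin{prop}\label{center}
There are $X_0\in\Gamma$ with $\|X_0\|\le e^{O(\lambda^2)}\sqrt n$ and a set $\mathcal A\subset\z^{N_1}$ with the following properties: $-\log\gamma(\mathcal A)\lesssim h$, the members of $\mathcal A$ have coordinates at most $2\tau\ell$ in absolute value, and $X_0+Z\mathcal A\subset\cS(O(\lambda^9a_0))$.
\end{prop}
\begin{proof}
Let $j=\lceil\log_2\tau^5\rceil=O(\lambda)$. Starting from $\{0\}$, apply Lemma \ref{root} with $K=\tau^{22i}$ for $i=j,j-1,\dots,1$. The radius $r'$ of each step is the radius $r$ of the next. The initial density is at least $e^{-O(n^2\lambda^4)}$, so the final density is at least $e^{-2h}$. We obtain a set $\cT\subset\cS(O(\lambda^9a_0))$ that lies in a ball of radius $\tau^5n$ and has this density there. Its members have operator norm at most $e^{O(\lambda^2)}\sqrt n$.

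Let $t_1,t_2$ be independent with law $\gamma_{\z^{N_1},\tau/\sqrt2}$, conditioned to have all coordinates at most $\tau\ell$ in absolute value. The law of $t_1-t_2$ is at most $2\gamma$. We have $|Zt_1|\lesssim\tau n$, and the covering radius of $\Gamma$ is $\lesssim n$. Comparing volumes, all the sets $\cT+Zt_1$ lie in one set of at most $e^{h'}|\cT|$ points, where $h'\lesssim h$. By Cauchy--Schwarz,
$$\sum_{X_0\in\cT}\Pr\big(X_0+Z(t_1-t_2)\in\cT\big)\ge e^{-h'}|\cT|.$$
Choose $X_0$ with the largest term, and let $\mathcal A$ consist of the successful values of $t_1-t_2$.
\end{proof}

\section{Cross terms with a prescribed mean}\label{mean}

A \emph{kernel} is a symmetric function $\psi$ on $\Omega^\pm\times\Omega^\pm$ that is odd in each variable. Let $\|\psi\|$ be its operator norm on $L^2(\Omega^\pm)$, and put $\|\psi\|_p=\max_u\|\psi(u,\cdot)\|_{L^p}$. By Schur's test, $\|\psi\|\le\|\psi\|_1$. Put
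$$[\psi]=n^2\,\E_{u,v}\,\psi(u,v)\,uv.$$
A symmetric matrix $E$ equals $[\psi_E]$, where $\psi_E(u,v)=u^TEv$. We have $\|\psi_E\|=\|E\|/n$ and $\|\psi_E\|_2=\max_u|Eu|/\sqrt n$.

The \emph{random pairs} for $\psi$ form a Poisson process on $\Omega^\pm\times\Omega^\pm$ of intensity $2n^2\max(\psi,0)$. The sum of their products has mean $[\psi]$. Almost surely it lies in $\cS(O(a_0\ell\|\psi\|_1+\ell))$.

\begin{lem}\label{pairs}
If $\|\chi\|_1\le\ell^{-6}$, then $[\chi]=X+[\psi]$ with $X\in\cS(a_0)$, $\ \|\psi\|_\infty\lesssim1$ and $\|\psi\|_1\le1/\ell$.
\end{lem}
\begin{proof}
Suppose that $\|\chi\|_1\le x$, where $x\ge1/n$. Let $E$ be $[\chi]$ minus the sum for the random pairs for $\chi$. For $u\in\Omega$ we have $\E|Eu|^2\ll n\lambda^2x$. By Bernstein's inequality, almost surely $|Eu|^2\le nx\ell^3$ for all $u$.

The entries of $\psi_E$ that exceed $2\ell^3$ in absolute value form a kernel $\chi'$ with $\|\chi'\|_1\le x/2$, and $\chi'=0$ if $x\le2/n$. Repeat with $\chi'$ and $x/2$. The process ends after $O(\ell)$ steps. Let $\psi$ be the sum of the kernels $\psi_E-\chi'$, each of which has $\|\cdot\|_1\le\sqrt{x\ell^3}$.
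\end{proof}

We now bias longer lists. Given a kernel $\psi$ and numbers $K=n^{o(1)}$ and $M\le n^2$, put
$$\phi=\frac{n^2\psi}{MK^2},\qquad\beta=K\|\phi\|_2^2,\qquad\zeta(v,v')=\exp\big(K\,\E_u\phi(u,v)\phi(u,v')\big)-1.$$
Assume that $\|\phi\|_\infty\le1$ and $\beta=o(\ell)$. A \emph{biased list} $W$ is the union of two processes on $\Omega^\pm$. The first, $P$, is Poisson of intensity $K$. Given $P$, the second is Poisson of intensity $K\prod_{u\in P}(1+\phi(u,v))$ at $v$. The joint intensity of points $u_1,\dots,u_i$ of the first and $v_1,\dots,v_j$ of the second is
\begin{equation}\label{intensity}
K^{i+j}\prod_{a,b}(1+\phi(u_a,v_b))\cdot\exp\Big(K\,\E_u\Big[\prod_b(1+\phi(u,v_b))-1\Big]\Big).
\end{equation}
For bounded $i$ and $j$ this is $\ll K^{i+j}e^{O(\beta)}$. Since $\phi$ is odd, for $i+j\le3$ it equals $K^{i+j}$ times a product of one factor $1$, $1+\phi$ or $1+\zeta$ for each pair of points. Also
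\begin{equation}\label{zeta}
\|\zeta\|_\infty\le e^\beta,\qquad\|\zeta\|\le\|\zeta\|_1\le e^\beta K\|\phi\|_2\|\phi\|.
\end{equation}
Taking the odd part of $\zeta$, we find that
\begin{equation}\label{bias}
M\,\E\,\Pi(W)=[\psi]+[\chi],\qquad\|\chi\|_1\le e^\beta\frac{n^2}{MK}\|\psi\|_2\|\psi\|.
\end{equation}
Take $M$ independent biased lists, where $MK\ge n^2/\ell$. By \eqref{intensity}, almost surely none of them contains a member of $\Omega$ three times. By Chernoff's inequality, each member then occurs $O(MK/|\Omega|)$ times in all.

\begin{lem}\label{weak}
Let $\ell^{10}\le\sigma\le e^{\lambda^4}$, $\ \|\psi\|_2\le\sigma$, $\ \|\psi\|_\infty\le\sigma^4$ and $\|\psi\|\le2\sigma^{-2}$. There is a sum $X=\sum\Pi(W)$, over independent random lists of length $\sigma^{O(1)}$, that almost surely lies in $\cS(O(a_0))$ and satisfies
$$\E X=[\psi]+[\chi],\qquad\|\chi\|_1\le\ell^{-7},\qquad\Var\langle X,F\rangle\le\sigma^{O(1)}|F|^2\quad\text{for all }F.$$
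\end{lem}
\begin{proof}
Use $M=\lceil n^2/(K\ell)\rceil$ biased lists with $K=\sigma^5$, so that $\beta\le1$. The error in \eqref{bias} is $O(\ell/\sigma)$. Discard the lists longer than $K^3$. By \eqref{intensity}, the expected length of a list given two of its points is $O(K)$. So discarding changes the two-point intensity by $O(1)$, and the kernel of the mean by $O(1/K)$. Finally, $\langle\Pi(W),F\rangle^2\le K^6\sum_{i<j}\langle w_iw_j,F\rangle^2$, which has mean $O(K^8|F|^2/n^2)$.
\end{proof}

\begin{lem}\label{strong}
Let $\ell^{10}\le\sigma\le e^{\lambda^4}$ and $n^{-1/3}\le\epsilon\le n^{-1/4}$. Suppose that $\|\psi\|_2\le\sigma$, $\ \|\psi\|_\infty\le\sigma\ell$ and $\|\psi\|\le\epsilon$. Then $[\psi]=X+[\psi']+[\chi]$, where $X\in\cS(O(\lambda^7a_0))$ and
$$\|\psi'\|_2\le\sigma/2,\qquad\|\psi'\|_\infty\le\sigma\ell/2,\qquad\|\psi'\|,\ \|\chi\|_1\le\epsilon\,n^{O(\lambda^{-4})}.$$
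\end{lem}
\begin{proof}
Use $M=\lceil\lambda^7n^2/(K\ell)\rceil$ biased lists with $K=\sigma^2\ell/\lambda^{10}$. Then $MK^2/n^2\sim\sigma^2/\lambda^3$ and $\beta\le\ell/\lambda^4$. Write $P$ for any quantity $n^{O(\lambda^{-4})}$. The intensities of bounded order are at most $P$.

Discard a list if it is longer than $n^{1/10}$, or if for some $a\in\Omega$ more than $100$ of its members $w$ have $|\langle a,w\rangle|>n^{-1/10}$. By \eqref{intensity} this has probability at most $n^{-40}$. Let $X$ be the sum of the remaining $\Pi(W)$. By \eqref{bias}, $\E X-[\psi]$ has a kernel with $\|\cdot\|_1\le P\epsilon$. The remaining lists satisfy $|\Pi(W)|\le n^{1/4}$, and $|a^T\Pi(W)b|\ll\lambda^2$ for $a,b\in\Omega$.

We claim that for $a,b\in\Omega$,
\begin{equation}\label{variance}
\Var(a^TXb)\le\sigma^2/100+\Delta(a,b),\qquad\text{where }\Delta\ge0\text{ and }\E_b\Delta(a,b)\le P\epsilon.
\end{equation}
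Put $f=\sqrt n\langle a,\cdot\rangle$ and $g=\sqrt n\langle b,\cdot\rangle$. These functions have $L^2$ norms $|a|$ and $|b|$. The variance is at most $M/4n^2$ times
$$\E\sum_{i\ne j,\ i'\ne j'}f(w_i)f(w_{i'})g(w_j)g(w_{j'}),$$
computed for a list before discarding.

The terms with $j\ne j'$ give $\langle g,Tg\rangle$, where $T$ depends only on $a$ and has Hilbert--Schmidt norm at most $P$. The map $b\mapsto g$ is an isometry, and $\E\,bb^T=I/n$. Hence
$$\E_b|\langle g,Tg\rangle|\le P\sqrt{\rk\Lambda}/n\le P\epsilon.$$

The terms with $j=j'$ give $\E_z\,g(z)^2G(z)$ for a function $G$ that depends only on $a$. The part of $G(z)$ with $i=i'$ is $4K^2|a|^2+K^2\E_y\zeta(z,y)f(y)^2$. The rest is a sum of eight expressions
$$K^3\,\E_{y,y'}(1+\kappa_1(z,y))(1+\kappa_2(z,y'))(1+\kappa_3(y,y'))f(y)f(y'),\qquad\kappa_i\in\{0,\phi,\zeta\}.$$
By \eqref{zeta}, $\|\kappa_i\|\le P\epsilon$ and $\|\kappa_i\|_\infty\le P$. So each expression equals $K^3(\kappa_1f)(z)(\kappa_2f)(z)+O(P\epsilon)$. Therefore $\E_z\big|G(z)-4K^2|a|^2\big|\le P\epsilon$. Since $\E_b\,g(z)^2\ll\lambda$ and $|a|^2|b|^2\ll\lambda^2$, this proves \eqref{variance}.

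Put $E=\E X-X$. The bound on the intensities also gives $\Var(a^TXb)\le P$ for all unit vectors $a,b$. So almost surely $\|E\|\le P\sqrt n$, by the matrix Bernstein inequality.

By \eqref{variance}, $\E|Ea|^2\le n\sigma^2/50$ for $a\in\Omega$. For a sum $S$ of independent centered vectors of length at most $x$, with variance at most $P$ in each direction, Talagrand's inequality \cite[Chapter 12]{BLM} gives $|S|\le2\,\E|S|+O(\sqrt{P\ell}+x\ell)$ with probability at least $1-n^{-10}$. So almost surely $\|\psi_E\|_2\le\sigma/2$.

Finally, Bernstein's inequality gives $|\psi_E(a,b)|\ll\sqrt{(\sigma^2+\Delta(a,b))\ell}$ for all $a,b$. The entries that exceed $\sigma\ell/2$ in absolute value are thus at most $\ell\Delta(a,b)$. They form a kernel with $\|\cdot\|_1\le P\epsilon$, which we include in $\chi$. The other entries form $\psi'$.
\end{proof}

\begin{prop}\label{steer}
There is a $Q\lesssim1$ with the following property. If $E$ is symmetric and $\|E\|\le e^{\lambda^3}\sqrt n$, then there is a random $X\in\Gamma$ that almost surely lies in $\cS(O(\lambda^{10}a_0))$ and satisfies
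\begin{equation}\label{mgf}
\E\,e^{\langle E-X,F\rangle}\le e^{Q|F|^2}\qquad\text{whenever }\max_{u,v\in\Omega}|\langle F,uv\rangle|\le1/Q.
\end{equation}
\end{prop}
\begin{proof}
Put $\sigma=e^{2\lambda^3}$, so that $\|\psi_E\|_2\le\sigma$. The entries of $\psi_E$ that exceed $\sigma^4$ in absolute value form a kernel with $\|\cdot\|_1\le\sigma^{-2}$, which we set aside. Apply Lemma \ref{weak} to the rest, and fix a typical outcome $X'$. By Bernstein's inequalities, the kernel of $\E X'-X'$ has entries at most $e^{O(\lambda^3)}$ and operator norm at most $n^{-1/3}$.

Apply Lemma \ref{strong} to this kernel $O(\lambda^3)$ times, until $\ell^{10}\le\sigma<2\ell^{10}$. Throughout, $\epsilon\le n^{-1/3+O(1/\lambda)}$. Then apply Lemma \ref{weak} once more, this time keeping its output random.

The kernel that was set aside and all the errors $\chi$ have total $\|\cdot\|_1$ at most $\ell^{-6}$. Apply Lemma \ref{pairs} to their signed sum, and take the random pairs for the resulting kernel.

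Let $X$ be the sum of all the fixed and random terms, the latter independent. Then $\E X=E$. The random lists have length $\lesssim1$, and $\Var\langle X,F\rangle\lesssim|F|^2$. Now \eqref{mgf} follows from the inequality $e^x\le1+x+x^2$ for $|x|\le1$.
\end{proof}

The next lemma absorbs the error that will remain.

\begin{lem}\label{stars}
If $y\in\z^{N_1}$ has $|y|^2\lesssim n^2\tau^{-2/3}$ and coordinates $\lesssim\tau$, then $Zy\in\cS(L/2)$.
\end{lem}
\begin{proof}
Let $Y$ be the adjacency matrix of the multigraph with edge weights $|y_e|$. For $I,J\subset\Omega$, the sum of $Y$ over $I\times J$ is $\lesssim\min(|y|\sqrt{e(I,J)},\ \tau e(I,J))$. Use the first bound when the first term in \eqref{mixing} dominates, and the second otherwise. In either case the sum is $\lesssim L\tau^{-1/3}\sqrt{|I||J|}$. Decomposing test vectors dyadically gives $\|Y\|\lesssim L\tau^{-1/3}$.

We may assume that $y\ne0$. The vector $x=\sum_{j\ge0}(Y/2\|Y\|)^j\mathbf1$ has entries in $[1,2\sqrt{|\Omega|}]$, and $Yx\le2\|Y\|x$ entrywise. Write $Zy$ as a sum of $\sum|y_e|$ products $\pm uv$, with the ends named so that $x_u\le x_v$. Classify them by $v$ and by the integer $i$ with $2^i\le x_v/x_u<2^{i+1}$. Split each class into bundles of $2^i$ products, the last possibly smaller.

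A bundle $v(w_1+\dots+w_l)$ equals $\Pi(v,w_1,\dots,w_l)+\sum_{a<b}\Pi(w_a,-w_b)$. In these lists a given $u\in\Omega$ occurs $O(\sum_vY_{uv}x_v/x_u+\ell)=O(\|Y\|+\ell)$ times.
\end{proof}

\section{Main results}\label{main}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the notation of Sections \ref{cycles} and \ref{sums}. Let $\kappa>0$ be small in terms of $p$. Put $D=\lfloor\kappa n/k\rfloor$, $\ m=nD$ and $T=mk$. Take independent flows $c_{ij}$ as in Lemma \ref{walks}, and consider the form in $2n$ variables
$$f(z,x)=\sum_{i=1}^n\sum_{j=1}^D\big(z_i+\langle c_{ij},x\rangle\big)^2.$$
Let $A=\sum c_{ij}c_{ij}^T$ be the Gram matrix of $f(0,x)$, and put $A_0=\E A$. By Lemma \ref{walks}(1), \eqref{chernoff} and Markov's and Chebyshev's inequalities, there is an absolute constant $C_0$ such that with probability at least $2/3$,
\begin{equation}\label{typical}
\operatorname{tr}A\le(1+\varepsilon/\log p)T,\qquad\|A\|\le9\kappa n\le\eta n,\qquad|A-A_0|^2\le C_0kT.
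\end{equation}
The form determines the $n$ independent vectors $\sum_jc_{ij}$. Each value of one of them has probability at least $e^{-O(Dk\log p)}$. By Lemma \ref{walks}(2) and Chebyshev's inequality, almost surely the observed form has probability at most $(pe^{-2\varepsilon})^{-T}$. So at least $\frac12(pe^{-2\varepsilon})^T$ distinct forms $f$ satisfy \eqref{typical}. Their diagonal coefficients are at most $n$.

Take $\theta^2=\varepsilon/(C_0k)$ in Proposition \ref{weyl}, and put $M=\lfloor\varepsilon T/K_0\rfloor\asymp n^2/\log n$. Suppose that each of these forms can be written as
$$f=\sum_{a=1}^M\big(\langle u_a,z\rangle+\langle w_a,x\rangle\big)^2,\qquad u_a,w_a\in\z^n.$$
We count all such representations. Since $\sum|u_a|^2=m$, there are at most $(2Mn+1)^m\le e^{\varepsilon T}$ choices for the $u_a$.

Each $w_a$ lies in the range of $A$, so it is a flow. Also $|w_a|^2\le\|A\|\le\eta n$. Write $w_a$ as a sum of pieces of a shape $\mathbf t_a$ of size at most $|w_a|^2$. The total size $T'$ is at most $\operatorname{tr}A$. Every piece has length $\gg\log n$, so there are $(2k+1)^{O(T/\log n)}=e^{o(T)}$ choices for the shapes. Fix them.

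For symmetric $B$ we have $\E\,e^{i\langle\Theta,B\rangle}=e^{-\theta^2|B|^2/2}$. So the number of choices of pieces with $|\sum w_aw_a^T-A_0|^2\le C_0kT$ is at most
$$e^{\varepsilon T}\,\E\prod_a|F_{\mathbf t_a}(\Theta)|\le e^{\varepsilon T}(pe^\varepsilon)^{T'}\Big(e^{-(T'-MK_0)/10}+e^{-\eta\delta n^2/4}\Big)\le2p^Te^{(4\varepsilon-1/10)T}.$$
Here we used Proposition \ref{weyl}, the bound \eqref{Pt} for the shapes of size below $K_0$, and $T\le\kappa n^2$.

In all there are at most $(pe^{6\varepsilon-1/10})^T=(pe^{-4\varepsilon})^T$ representations, fewer than the number of forms. This contradiction shows that $g_\z(2n,n)>M$. The ratio of consecutive admissible primes $q$ tends to $1$, and $g_\z(n,H)$ is nondecreasing in both arguments. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We use the notation of Sections \ref{generate}--\ref{mean}. Suppose that a form with diagonal coefficients at most $ne^\lambda$ has length greater than $m$. Apply Proposition \ref{lift} to $m$ of the linear forms in a shortest representation. It suffices to write $\sum_Vv^2\in\Gamma$ as a sum of fewer than $|V|$ squares of elements of $\Lambda$, because such an identity descends to $\z^n$.

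Squaring is additive modulo $2\Gamma$, and $U_0$ generates $\Lambda$. So there are a sublist $U$ of $U_0$ and an element $E_0\in\Gamma$ with
$$\sum_Vv^2=L\sum_\Omega v^2+2E_0+\sum_Uu^2,\qquad\|E_0\|\lesssim L\sqrt n.$$
We will show that $E_0\in\cS(L)$. Granting this, use \eqref{merge} for the lists of length at least two, and Lagrange's theorem for the unused multiple of each $v^2$. The number of squares is then at most $L|\Omega|/2+4|\Omega|+|U_0|<|V|$, as required.

Take $X_0$ and $\mathcal A$ from Proposition \ref{center}. Apply Proposition \ref{steer} to $E=E_0-2X_0$. Put $Y=E-X$ and $\Sigma=ZZ^*$. By \eqref{mgf}, almost surely
$$X\in\cS(O(\lambda^{10}a_0)),\qquad|Y|\lesssim n,\qquad|\langle\Sigma^{-1}Y,uv\rangle|\lesssim1\quad(u,v\in\Omega).$$
Condition on this event. Draw $t$ from $\gamma$ independently. Then draw $t'$ from $\gamma$ conditioned on $Zt'=Y-Zt$.

\emph{The law of $t'$.} Write $\langle x,y\rangle_*=\langle x,\Sigma^{-1}y\rangle/\tau^2$. By Lemma \ref{graph} and (G3), the density of $t'$ with respect to $\gamma$ is at most
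$$9\,\E_Y\exp\big(2\pi\langle Y,Zt'\rangle_*-\pi\langle Y,Y\rangle_*\big).$$
By (G1), its mean square under $\gamma$ is at most $81\,\E\exp(2\pi\langle Y,Y'\rangle_*)$, where $Y'$ is an independent copy of $Y$. By \eqref{mgf} with $F=2\pi\Sigma^{-1}Y'/\tau^2$, this is at most $e^{h'}$ for some $h'\lesssim h$. Enlarge $h'$ so that also $h'\ge h$ and $\gamma(\mathcal A)\ge e^{-h'}$. By Cauchy--Schwarz, $t$ and $t'$ almost surely avoid any given set of $\gamma$-measure at most $2e^{-2h'}$.

Furthermore, $t'$ is $Z^*\Sigma^{-1}(Y-Zt)$ plus a Gaussian on a coset of $\ker Z$. By (G1) and (G2), almost surely all coordinates of $t$ and $t'$ are at most $\tau\ell$ in absolute value.

\emph{The neighborhood of $\mathcal A$.} The measure $\gamma$ is the law of $(\vartheta(g_e))_e$, where the $g_e$ are independent normal variables of variance $\tau^2/2\pi$ and $\vartheta:\R\to\z$ is nondecreasing. Comparing tail sums with integrals gives $|\vartheta(x)-x|\le2$. Put $\eta=\tau^{-2/3}$.

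By Gaussian concentration and Chernoff's inequality, two things hold outside a set of measure $2e^{-2h'}$. There is a $g'$ with $\vartheta(g')\in\mathcal A$ and $|g-g'|^2\ll\tau^2h'$. And only $O(\eta N_1)$ coordinates of $g$ are within $\eta$ of a jump of $\vartheta$. At any other coordinate, $\vartheta(g_e)\ne\vartheta(g_e')$ forces $|g_e-g_e'|\ge\eta$. So
$$|\vartheta(g)-\vartheta(g')|^2\ll\eta N_1+\tau^2h'/\eta^2\lesssim n^2\tau^{-2/3}.$$

Hence for some outcome we have $t+t'=a+a'+y$, where $a,a'\in\mathcal A$ and $y$ satisfies the hypotheses of Lemma \ref{stars}. Since $Z(t+t')=E_0-2X_0-X$, we obtain
$$E_0=X+(X_0+Za)+(X_0+Za')+Zy\in\cS\big(O(\lambda^{10}a_0)+L/2\big).$$
As $a_0\ll L/\lambda^{11}$, it follows that $E_0\in\cS(L)$.
\end{proof}

\end{document}
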